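\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Valuation factorization domains by cancellation]
{Valuation factorization domains by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13A15, 13F05, 13G05}
\keywords{valuation element, VFD, weakly Matlis GCD-domain, Schreier domain}

\begin{abstract}
An integral domain is a {\em valuation factorization domain} (VFD) if its nonzero nonunits are products of elements that generate valuation ideals. Chang and Reinhart proved that a $t$-treed domain $D$ (for instance, a P$v$MD) is a VFD if and only if it is a weakly Matlis GCD-domain, if and only if $D[X]$ is a VFD. We give a short and elementary proof, in which greatest common divisors are found by cancelling one factor at a time. The same step yields their results that (i) VFDs are Schreier, (ii) several further conditions on a VFD are equivalent to the GCD property and (iii) the archimedean VFDs are weakly factorial GCD-domains. An example shows that the $t$-treed hypothesis is needed.
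\end{abstract}

\maketitle

\section*{0. Introduction}

Throughout, $D$ is an integral domain and $K$ is its quotient field. Following Chang and Reinhart \cite{cr20}, we call a nonzero nonunit $a\in D$ a {\em valuation element} if $aV\cap D=aD$ for some valuation ring $V$ with $D\subseteq V\subseteq K$. If the valuation elements and the units generate the monoid $D\setminus\{0\}$, then $D$ is a {\em valuation factorization domain} (VFD). The main theorem of \cite{cr20} identifies the $t$-treed VFDs with the weakly Matlis GCD-domains and shows that, for such domains, the VFD property passes to and from the polynomial ring \cite[Theorem 3.4]{cr20}.

The original proof depends on localization of VFDs, on a normal form indexed by the minimal primes of an element, on the Schreier property and Cohn's theorem that it passes to polynomial rings \cite{co68}, and on Chang's structure theorem for homogeneous factorization domains \cite{c21} (see also \cite{amz99}). Two later papers are closely related. Zafrullah \cite{z22} connected the subject with his semirigid GCD-domains \cite{z75,z77}. He reaches the GCD property through unique factorization into rigid elements, the pre-Schreier property and localization, and he quotes \cite{cr20} for the passage to VFDs. In \cite{cr24}, Chang and Reinhart extended the theory to products of valuation ideals, and they deduced from a result of Anderson, Mott and Zafrullah that valuation elements are homogeneous in any domain. Our aim is to prove the main theorem without any of these tools.

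\subsection{Terminology and standard facts}
For a nonzero fractional ideal $I$, put $I^{-1}=(D:_KI)$ and $I_v=(I^{-1})^{-1}$, and let $I_t$ be the union of the $J_v$ over the nonzero finitely generated $J\subseteq I$. Then $I$ is a {\em $t$-ideal} if $I=I_t$, is {\em $t$-finite} if $I=J_v$ for such a $J$, and is {\em $t$-invertible} if $(II^{-1})_t=D$. The equation ${\rm Cl}_t(D)=\{0\}$ says that all $t$-invertible $t$-ideals are principal. In a {\em P$v$MD}, all nonzero finitely generated ideals are $t$-invertible.

The domain $D$ is {\em $t$-treed} if the prime $t$-ideals inside each maximal $t$-ideal form a chain. It is {\em weakly Matlis} if each nonzero element lies in only finitely many maximal $t$-ideals and each nonzero prime ideal lies in at most one. A weakly Matlis P$v$MD is an {\em independent ring of Krull type}. A nonzero element lying in exactly one maximal $t$-ideal is {\em homogeneous}, and $D$ is an {\em HoFD} if its nonzero nonunits are products of such elements. The main theorem will need only the following textbook facts.

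\begin{itemize}
\item[(F1)] Proper $t$-ideals lie in maximal $t$-ideals, and these are prime. A prime minimal over a $t$-ideal is a $t$-ideal. Also, $D=\bigcap_M D_M$, where $M$ runs over the maximal $t$-ideals.
\item[(F2)] $D$ is a P$v$MD if and only if all these $D_M$ are valuation domains \cite[Theorem 3.2]{k89}; so P$v$MDs are $t$-treed. Moreover, $D$ is a GCD-domain if and only if $(x,y)_v$ is principal for all nonzero $x,y\in D$, if and only if $D$ is a P$v$MD with ${\rm Cl}_t(D)=\{0\}$.
\item[(F3)] Each finite chain of primes of $D$ is contracted from a chain of primes of a valuation overring \cite[\S19]{g72}. In particular, prime elements are valuation elements.
\item[(F4)] (Gauss' Lemma) Over a GCD-domain $D$, each nonzero polynomial is a constant times a product of prime elements of $D[X]$ \cite[\S34]{g72}.
\end{itemize}

\subsection{Results}
Section 1 contains two short lemmas, and Section 2 derives the main theorem from them and (F1)--(F4). Section 3, which is not needed for the main theorem, reproves the other principal results of \cite{cr20}: the Schreier property, Theorems 4.2 and 4.11, and the description of archimedean VFDs. It ends with a VFD that is not a GCD-domain.

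The theorems are due to Chang and Reinhart, and no result of \cite{cr20} is assumed. Cancelling a comparable factor is also their idea: they use it in \cite[Propositions 2.1 and 4.9]{cr20}, in inductions on numbers of minimal primes. We count factors instead, and we cancel from two elements symmetrically. This makes the normal form unnecessary and gives the GCD property at once, without the Schreier property. For the converse, a single greatest common divisor replaces the structure theory of HoFDs. Other borrowed steps are credited where they occur.

\section{Valuation elements and cancellation}

Two elements are {\em comparable} if one divides the other. Suppose that $a\neq0$ and $aV\cap D=aD$ for a valuation overring $V$. Then
\begin{equation}\label{eq}
V\cap D[1/a]=D.
\end{equation}
Indeed, if $x\in V$ and $a^nx\in D$ with $n\geq1$, then $a^nx\in aV\cap D=aD$. Hence $a^{n-1}x\in D$, and we may repeat. This identity gives all that we need from \cite[Section 1]{cr20}.

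\begin{lemma}\label{basic}
Let $a$ be a valuation element of $D$.
\begin{enumerate}
\item Any two divisors of powers of $a$ are comparable, and each of them is a unit or a valuation element.
\item $\sqrt{aD}$ is a prime $t$-ideal, and every valuation element in it is comparable with $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $V$ be as above. Divisors $b,c$ of powers of $a$ are units of $D[1/a]$. One of $b/c$ and $c/b$ lies in $V$, hence in $D$ by \eqref{eq}. Likewise, $y\in bV\cap D$ implies $y/b\in V\cap D[1/a]=D$.

(2) The ideal $\sqrt{aD}=\sqrt{aV}\cap D$ is prime and minimal over $aD$, so it is a $t$-ideal. If a valuation element $b$ lies in it, then $a$ divides a power of $b$, and we apply (1) to $b$.
\end{proof}

Let $D$ be a VFD. For each nonzero $x\in D$, fix a shortest list of valuation elements whose product is associated to $x$. We call its members the {\em factors} of $x$ and write $\ell(x)$ for its length; thus $\ell(x)=0$ for units. A prime ideal containing $x$ contains a factor of $x$. In particular, if $P\not\subseteq Q$ are prime ideals, then $P\setminus Q$ contains a valuation element.

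\begin{lemma}\label{cancel}
Let $x,y$ be nonzero elements of a VFD. If a factor of $x$ is comparable with a factor of $y$, then $x$ and $y$ have a common divisor $c$ with $\ell(x/c)+\ell(y/c)<\ell(x)+\ell(y)$.
\end{lemma}

\begin{proof}
Say the factor $c$ of $x$ divides the factor $b$ of $y$. Division by $c$ deletes $c$ from the first list and replaces $b$ in the second by $b/c$, which is a unit or a valuation element by Lemma~\ref{basic}(1).
\end{proof}

\section{VFDs which are $t$-treed}

We can now prove \cite[Theorem 3.4]{cr20}. By (F2), it applies to every P$v$MD.

\begin{theorem}\label{main}
For a $t$-treed domain $D$, the following are equivalent.
\begin{enumerate}
\item $D$ is a VFD.
\item $D$ is a weakly Matlis GCD-domain.
\item $D$ is an independent ring of Krull type with ${\rm Cl}_t(D)=\{0\}$.
\item $D$ is both an HoFD and a P$v$MD.
\item $D[X]$ is a VFD.
\end{enumerate}
\end{theorem}

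\begin{proof}
(1) $\Rightarrow$ (2) Since $D$ is $t$-treed, Lemma~\ref{basic}(2) shows that
\begin{equation}\label{star}
\text{two valuation elements in the same maximal $t$-ideal are comparable.}
\end{equation}
We prove that $(x,y)_v$ is principal by induction on $\ell(x)+\ell(y)$. If no maximal $t$-ideal contains both $x$ and $y$, then $(x,y)_v=D$. If one does, it contains a factor of each. Then \eqref{star} and Lemma~\ref{cancel} provide $c$ such that $(x,y)_v=c\,(x/c,y/c)_v$ is principal by induction. Thus $D$ is a GCD-domain.

Suppose that a valuation element $a$ lies in distinct maximal $t$-ideals $M$ and $N$. Choose valuation elements $b\in M\setminus N$ and $c\in N\setminus M$. Neither is a multiple of $a$, so both divide $a$ by \eqref{star}. By Lemma~\ref{basic}(1) they are comparable, contrary to their choice. Hence valuation elements are homogeneous. So a nonzero $x$ lies in at most $\ell(x)$ maximal $t$-ideals, and a nonzero prime ideal, which contains a valuation element, lies in at most one.

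(2) $\Leftrightarrow$ (3) See (F2).

(2) $\Rightarrow$ (4) By (F2), $D$ is a P$v$MD. We factor a nonzero nonunit $x$ by induction on the number of maximal $t$-ideals containing it. If there is only one, $x$ is homogeneous. Otherwise, let $M\neq N$ be two of them. The multiplicative set $\{rs\mid r\in D\setminus M,\ s\in D\setminus N\}$ meets $xD$, since a prime ideal containing $x$ and avoiding this set would lie in $M\cap N$. So $x\mid rs$ with $r\notin M$ and $s\notin N$. Put $d=\gcd(x,r)$. Then $d\mid r$ and $x/d\mid s$, so $d\notin M$ and $x/d\notin N$. Both $d$ and $x/d$ therefore lie in fewer maximal $t$-ideals than $x$, and induction applies.

(4) $\Rightarrow$ (1) Let $a$ be homogeneous, with maximal $t$-ideal $M$. It is a unit in $D_N$ for every other maximal $t$-ideal $N$, so $aD_M\cap D=aD$ by (F1). As $D_M$ is a valuation domain, $a$ is a valuation element.

(1) $\Rightarrow$ (5) We know that $D$ is a GCD-domain. By (F3) and (F4), it suffices to see that a valuation element $a$ of $D$ remains one in $D[X]$. Let $aV\cap D=aD$, and let $W$ be the Gauss extension of $V$ to $K(X)$, in which the value of a polynomial is the least value of its coefficients. A polynomial in $aW\cap D[X]$ has its coefficients in $aV\cap D=aD$, as required.

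(5) $\Rightarrow$ (1) A nonzero nonunit of $D$ is a product of valuation elements of $D[X]$, and these must be constants. If $a$ is one of them and $aW\cap D[X]=aD[X]$, then the valuation overring $V=W\cap K$ of $D$ satisfies $aV\cap D\subseteq aD[X]\cap D=aD$.
\end{proof}

The homogeneity argument above is that of \cite[Remark 3.3]{cr20}. The proof of (4) $\Rightarrow$ (1) and the treatment of constants also follow \cite[Theorem 3.4 and Lemma 2.5]{cr20}. The implication (2) $\Rightarrow$ (4) goes back, in other language, to \cite[Theorem B]{z77}.

\section{Schreier domains and uniqueness}

An integrally closed domain is {\em Schreier} \cite{co68} if, for nonzero elements, $x\mid yz$ implies $x=rs$ with $r\mid y$ and $s\mid z$. A {\em UMT-domain} is a domain $D$ for which the nonzero primes of $D[X]$ contracting to $(0)$ are maximal $t$-ideals. This section uses two more standard facts.

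\begin{itemize}
\item[(F5)] Schreier domains satisfy ${\rm Cl}_t(D)=\{0\}$ \cite[Proposition 2]{dz11}.
\item[(F6)] The P$v$MDs are the integrally closed UMT-domains \cite[Proposition 3.2]{hz89}.
\end{itemize}

\begin{proposition}\label{schreier}
Every VFD $D$ is Schreier, and so ${\rm Cl}_t(D)=\{0\}$.
\end{proposition}

\begin{proof}
Let $w\in K$ be integral over $D$, and choose valuation elements with $a_1\cdots a_nw\in D$. Then $a_2\cdots a_nw$ lies in $D[1/a_1]$ and in every valuation overring, hence in $D$ by \eqref{eq}. Repeating this gives $w\in D$.

Now let $x\mid yz$ and induct on $\ell(x)+\ell(y)+\ell(z)$. We may assume that $x$ has a factor $a$. The prime $\sqrt{aD}$ contains a factor of $y$ or of $z$, say of $y$, and this factor is comparable with $a$. Take $c$ from Lemma~\ref{cancel}. Since $x/c\mid(y/c)z$, induction gives $x/c=rs$ with $r\mid y/c$ and $s\mid z$. Then $x=(cr)s$ is the required decomposition.
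\end{proof}

\begin{lemma}\label{common}
Let $a,b$ be incomparable valuation elements of a VFD $D$.
\begin{enumerate}
\item If $c$ divides a power of $a$ and a power of $b$, then every power of $c$ divides $a$ and $b$.
\item $(a,b)^{-1}$ is the union of the chain $\{c^{-1}D\mid c$ divides $a$ and $b\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{basic}(1), $c^n$ is comparable with $a$. If $a\mid c^n$, then $b\in\sqrt{aD}$, contrary to Lemma~\ref{basic}(2). So $c^n\mid a$, and by symmetry $c^n\mid b$.

(2) These fractional ideals lie in $(a,b)^{-1}$ and form a chain by Lemma~\ref{basic}(1). If $0\neq x\in(a,b)^{-1}$, then $a\mid b(ax)$, so $a=cs$ with $c\mid b$ and $s\mid ax$. Hence $cx=ax/s\in D$.
\end{proof}

A VFD is a {\em UVFD} if each nonzero nonunit is a product of pairwise incomparable valuation elements in just one way, up to order and associates. Such a product always exists: if $a\mid b$ are valuation elements, then $ab\mid b^2$ is one too, so a shortest list has no comparable pair. Let $\Omega$ be the set of primes of the form $\sqrt{xD}$ with $x\neq0$. The next result combines \cite[Theorems 4.2 and 4.11]{cr20}. The arguments for (8) $\Rightarrow$ (4) and (2) $\Rightarrow$ (8) are adapted from the former.

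\begin{theorem}\label{list}
For a VFD $D$, the following are equivalent.
\begin{enumerate}
\item $D$ is a weakly Matlis GCD-domain.
\item $D$ is a UVFD.
\item $D$ is a P$v$MD.
\item $D$ is $t$-treed.
\item Every prime minimal over a nonzero $t$-finite $t$-ideal is minimal over some $t$-invertible $t$-ideal.
\item $xD\cap yD$ is $t$-finite for all nonzero $x,y\in D$.
\item $D$ is a UMT-domain.
\item Incomparable valuation elements have no nonunit common divisor.
\item $D_P$ is a valuation domain for all $P\in\Omega$.
\item Two members of $\Omega$ that lie in a third are comparable.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{main} and (F2) give (1) $\Leftrightarrow$ (3) $\Leftrightarrow$ (4), and Proposition~\ref{schreier} and (F6) give (3) $\Leftrightarrow$ (7). In a GCD-domain the ideals in (5) and (6) are principal, so (1) implies both. Members of $\Omega$ are $t$-ideals, so (3) $\Rightarrow$ (9) $\Rightarrow$ (10).

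(4) $\Rightarrow$ (2) Let $x=a_1\cdots a_n$ with pairwise incomparable valuation elements $a_i$. By the proof of Theorem~\ref{main}, each $a_i$ lies in a unique maximal $t$-ideal $M_i$, and the $M_i$ are distinct by \eqref{star}. They are the maximal $t$-ideals containing $x$, and $a_iD=a_iD_{M_i}\cap D=xD_{M_i}\cap D$. So $x$ determines the ideals $a_iD$.

(8) $\Rightarrow$ (4) Suppose that a maximal $t$-ideal $M$ contains incomparable primes $P,Q$. Valuation elements $a\in P\setminus Q$ and $b\in Q\setminus P$ are incomparable, so $(a,b)^{-1}=D$ by (8) and Lemma~\ref{common}(2). This contradicts $(a,b)_v\subseteq M$.

Finally, suppose that (8) fails: incomparable valuation elements $a,b$ have a nonunit common divisor $c$. By Lemma~\ref{basic}, $c$ is a valuation element, and $\sqrt{aD}$ and $\sqrt{bD}$ are incomparable. We show that the four remaining conditions fail.

{\em Condition} (10). Both $\sqrt{aD}$ and $\sqrt{bD}$ lie in $\sqrt{cD}\in\Omega$.

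{\em Condition} (2). Since $ac\mid a^2$ and $bc\mid b^2$, these are valuation elements with the same radicals as $a$ and $b$. So $(ac)\cdot b=a\cdot(bc)$ gives two factorizations into incomparable valuation elements, and $a$ is associated to neither $ac$ nor $b$.

{\em Condition} (6). If $(a,b)^{-1}=(ab)^{-1}(aD\cap bD)$ were $t$-finite, Lemma~\ref{common}(2) would give $(a,b)^{-1}=d^{-1}D$ for a common divisor $d$ of $a,b$. But $cd$ is also a common divisor by Lemma~\ref{common}(1). Hence $(cd)^{-1}\in d^{-1}D$, and $c$ would be a unit.

{\em Condition} (5). Let $P$ be minimal over $I=(a,b)_v\subseteq cD$. If (5) holds, then $P$ is minimal over a principal ideal $uD$, because ${\rm Cl}_t(D)=\{0\}$. So $P=\sqrt{pD}$ for a factor $p\in P$ of $u$. As $P$ is minimal over $I$, we have $sp^n\in I$ for some $n$ and some $s\notin P$. But $p$ divides powers of $a$ and $b$, so $I\subseteq p^{n+1}D$ by Lemma~\ref{common}(1). Thus $p\mid s$, a contradiction.
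\end{proof}

Recall that $D$ is {\em archimedean} if no nonzero element is divisible by all powers of a nonunit, and {\em weakly factorial} if its nonzero nonunits are products of elements generating primary ideals. The following is the main equivalence in \cite[Proposition 4.6]{cr20}.

\begin{corollary}
A VFD is archimedean if and only if it is a weakly factorial GCD-domain.
\end{corollary}

\begin{proof}
$(\Rightarrow)$ Lemma~\ref{common}(1) gives condition (8) above, so $D$ is a GCD-domain. Let a valuation element $a$ divide $yz\neq0$, where $y\notin\sqrt{aD}$. Write $a=cs$ with $c\mid y$ and $s\mid z$. Each $c^n$ is comparable with $a$ and is not a multiple of $a$, so it divides $a$. Hence $c$ is a unit and $a\mid z$. Thus $aD$ is primary.

$(\Leftarrow)$ Suppose that all powers of a nonunit $x$ divide $y\neq0$, and write $y=\prod q_i$ with each $q_iD$ primary. A nonunit divisor $c$ of $q_i$ lies in $\sqrt{q_iD}$, since $q_i\nmid q_i/c$. So each $q_i$ is coprime to $x$ or divides a power of $x$. Hence $y=y_1y_2$, where $y_1\mid x^m$ for some $m$ and $\gcd(y_2,x)=1$. Then $x^{m+1}\mid y$ forces $x^{m+1}\mid y_1\mid x^m$, which is absurd.
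\end{proof}

We close by showing that Theorem~\ref{main} fails without its hypothesis, so that \cite[Question 4.13]{cr20} has a negative answer. The ring is not new: Zafrullah \cite[Section 2]{z22} shows that it is a semirigid Schreier domain which is not a GCD-domain. We have not seen it noted that it is a VFD, but we claim no priority.

\begin{example}
{\em Let $p$ be a prime number, let $R=\mathbb{Q}[\![Y,Z]\!]$ and let $\mathfrak m=(Y,Z)R$. Then $D=\mathbb{Z}_{(p)}+\mathfrak m$ is a VFD but not a GCD-domain.}
\end{example}

\begin{proof}
The element $p$ is prime in $D$, and we have $\mathfrak m\subseteq pD$ and $R=D[1/p]$. Let $f$ be a prime element of $R$. By (F3), some valuation overring $V$ of $D$ has primes lying over the primes $fR\subseteq pD$ of $D$. Then $pV\cap D=pD$, so $V\cap R=D$ by \eqref{eq}. If $g\in fV\cap D$, then $g\in fR$, whence $g/f\in V\cap R=D$. Thus $f$ is a valuation element of $D$. As $R$ is a UFD, the nonzero elements of $\mathfrak m$ are products of such elements $f$. The elements of $D\setminus\mathfrak m$ are associated to powers of $p$. So $D$ is a VFD. The valuation elements $Y$ and $Z$ are incomparable and divisible by $p$, so $D$ is not even a P$v$MD, by Theorem~\ref{list}.
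\end{proof}

\end{document}
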